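\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{{\bm n}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Lip}{{\rm Lip}}
\numberwithin{equation}{section}

\title{Reflected rough differential equations\\ without the uniform cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existence theorems for reflected rough differential equations assume a uniform
exterior sphere condition and a uniform cone condition on the domain.
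We determine how far the second assumption can be removed.
On every convex domain, a global solution exists for every $p$-rough path
with $2\le p\le 3$. This statement is false for every $p>3$.
Under the exterior sphere condition alone, which allows cusps,
a generalized solution exists for every path of finite $p$-variation with
$p\le 3/2$. This statement is false for every $p>3/2$.

{\it Keywords:} rough path, Skorohod equation, convex domain, cusp, explosion
\end{abstract}

\section{Introduction}

Aida \cite{aida1} proved two existence theorems for the equation
$dy=\sigma(y)dX+d\Phi$ with normal reflection on a domain $D\subset\RR^d$.
The first treats paths of finite $p$-variation, $1\le p<2$, under the exterior
sphere condition (A) and the cone condition (B) of \cite{ls,saisho}.
The second treats $p$-rough paths, $2\le p<3$, with $\sigma\in C^3_b$,
under a stronger condition (H1). A convex domain satisfies (H1) if all its
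normals make a uniformly acute angle with one direction.
In \cite{aida2}, Aida extended the second theorem to (A), (B) and
$\sigma\in\Lip^{\gamma-1}$, $\gamma>p$.
See also \cite[Section 4.2]{dght}, and \cite{cmr} for moving compact convex sets.
Solutions need not be unique when $p>2$ \cite{gassiat}.

These results use a cone condition with constants that are uniform along the
boundary. This excludes cusps. It also excludes some convex domains, although
reflected stochastic differential equations can be solved on all of them
\cite{tanaka}. Our purpose is to find out when (B) can be dropped.
For rough paths we allow (B) to degenerate at infinity.
The resulting theorem contains the existence theorems of \cite{aida1,aida2}
for reflected rough equations, and covers every convex domain when $p\le3$.
For $p\le 3/2$ we drop (B) completely. The reflection term then need not have
bounded variation, and the notion of solution has to be extended at the cusps.
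Both exponents, $3$ and $3/2$, are optimal, and both endpoints are included.
We do not address uniqueness, and we do not decide which individual domains
with cusps admit solutions when $3/2<p\le2$.

We use smooth approximation and compactness as in \cite{dght},
Davie's estimate \cite{davie,fv}, and a test function from \cite{ls,saisho}.
The new ingredients are two a priori estimates.
For rough paths, the solution grows at most like a square root along a suitable
grid, however narrow the corners are.
For $p=3/2$, each scale could add a fixed amount to the displacement,
but we show that only boundedly many scales matter at any one time.

Section 2 collects the conditions on the boundary and basic facts.
Section 3 deals with $p\le3/2$, and Section 4 with rough paths.
Section 5 contains the counterexamples. One of them shows that, for $p>2$,
the cone condition cannot be allowed to fail at even one boundary point.

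\section{Preliminary}

Let $D\subset\RR^d$ be a connected open set.
We write $x_{s,t}=x_t-x_s$, $\|x\|_{p,[s,t]}$ for the $p$-variation norm, and
$\|x\|_{[s,t]}$ for the total variation.
A control function is a continuous superadditive function $\omega(s,t)\ge0$
vanishing on the diagonal.
For an integer $m\ge0$ and $0<\theta\le1$, $\Lip^{m+\theta}$ consists of the
bounded functions with $m$ bounded derivatives, the last being $\theta$-H\"older.
For $x\in\partial D$, let $\cN_{x,r}$ be the set of unit vectors $\nn$ with
$B(x-r\nn,r)\cap D=\emptyset$, and put $\cN_x=\bigcup_{r>0}\cN_{x,r}$.

\begin{defin}
\begin{enumerate}
\item[(A)] For some $r_0>0$, $\cN_x=\cN_{x,r_0}\neq\emptyset$ at all $x\in\partial D$.
\item[(B)] For some $\delta>0$ and $\beta\ge1$, each $a\in\partial D$ admits a unit
vector $l$ with $(l,\nn)\ge1/\beta$ whenever $x\in\partial D\cap B(a,\delta)$
and $\nn\in\cN_x$.
\end{enumerate}
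\end{defin}

We assume (A) throughout. Convex domains satisfy it. It gives
\begin{equation}\label{A}
(w-x,\nn)\ge-\frac{|w-x|^2}{2r_0}\qquad(w\in\bar D,\ \nn\in\cN_x).
\end{equation}
Conversely, if $x\in\bar D$ and a unit vector $\nn$ satisfies
$(w-x,\nn)\ge-C|w-x|^2$ for all $w\in\bar D$ near $x$, then $x\in\partial D$ and
$\nn\in\cN_x$. Hence $x\mapsto\cN_x$ has a closed graph, and $\cN_x$ generates a
closed convex cone whose unit vectors are exactly $\cN_x$.
The nearest point map onto $\bar D$ is single valued and $2$-Lipschitz within
distance $r_0/2$ of $\bar D$ \cite{federer}.

The \emph{singular set} is the closed set
\[
\cS=\{x\in\partial D\mid \cN_x\cap(-\cN_x)\ne\emptyset\}.
\]
At $a\in\partial D\setminus\cS$ the normal cone contains no line. By separation
and the closed graph property, the inequality in (B) holds near $a$ with
constants depending on $a$.
For bounded $D$, therefore, (B) means $\cS=\emptyset$.

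\begin{lem}\label{segment}
If $x,w\in\bar D$, $|w-x|\le r_0$ and $0\le\theta\le1$, then the distance from
$x+\theta(w-x)$ to $\bar D$ is at most $\theta|w-x|^2/r_0$.
\end{lem}

\begin{proof}
Let $h>0$ be this distance and let $x+\theta(w-x)+h\nn$ be a nearest point.
Apply (\ref{A}) there to $x$ and $w$, with weights $1-\theta$ and $\theta$.
This gives $2r_0h\le\theta(1-\theta)|w-x|^2+h^2$, and $h\le r_0$.
\end{proof}

A continuous path $\Phi$ of bounded variation is a \emph{reflection term} for a
path $y$ in $\bar D$ if $d\Phi_t=\nn(t)\,d\|\Phi\|_{[0,t]}$, where
$y_t\in\partial D$ and $\nn(t)\in\cN_{y_t}$ for $d\|\Phi\|$-almost every $t$.
The next lemma is standard.

\begin{lem}\label{classical}
$(1)$ Let $\Phi^k$ be reflection terms for measurable paths $y^k$, with bounded
total variations. If $(y^k,\Phi^k)$ converges uniformly to a continuous pair
$(y,\Phi)$, then $\Phi$ is a reflection term for $y$.

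$(2)$ Let $b(t,y)$ be bounded, measurable in $t$ and continuous in $y$, and let
$y_0\in\bar D$. There is a Lipschitz pair $(y,\Phi)$ such that
$y_t=y_0+\int_0^tb(u,y_u)du+\Phi_t$ and $\Phi$ is a reflection term for $y$.
If $b$ is Lipschitz in $y$, uniformly in $t$, no other continuous pair has
these two properties.
\end{lem}

\begin{proof}
(1) Let $\mu$ be a weak limit point of $d\|\Phi^k\|$, so that $d\Phi=\nu\,d\mu$.
Integrate (\ref{A}) against $\varphi\,d\|\Phi^k\|$ with $\varphi\ge0$ continuous,
and pass to the limit. For $\mu$-almost every $t$ we get
$(w-y_t,\nu_t)\ge-|w-y_t|^2/(2r_0)$ for all $w\in\bar D$.

(2) On a grid $\{t_j\}$ of constant mesh, let $z_j$ be a point of $\bar D$
nearest to $y_{t_j}$. On $[t_j,t_{j+1}]$ let $\Phi$ be linear with increment
$z_j-y_{t_j}$, and let $\dot y=b(t,z_j)+\dot\Phi$.
Then $|\dot\Phi|\le\|b\|_\infty$, and $\Phi$ is a reflection term for the step
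path with values $z_j$. Let the mesh tend to zero and use (1).
Uniqueness follows from (\ref{A}) and Gronwall's inequality.
\end{proof}

We call the Lipschitz pairs in (2) \emph{classical solutions}.

\section{Reflected differential equations driven by paths of finite
$p$-variation with $1\le p\le3/2$}

Let $x$ be a path in $\RR^n$ with $|x_{s,t}|\le\omega(s,t)^{1/p}$. We consider
the Young equation
\begin{equation}\label{young}
y_t=y_0+\int_0^t\sigma(y_u)dx_u+\Phi_t,\qquad y_0\in\bar D,\quad 0\le t\le T.
\end{equation}
On $\cS$ we cannot require bounded variation. Indeed, let
$\pm\nn\in\cN_{y_0}$ and $\sigma=I$. Let $x$ move along $\nn$, be locally
Lipschitz on $[0,T)$, and have infinite variation on $[0,T]$.
Uniqueness forces $y\equiv y_0$ and $\Phi=x_0-x$.
We therefore use an integrated form of (\ref{A}).

\begin{defin}\label{gen}
A pair $(y,\Phi)$ of continuous paths of finite $p$-variation, with $y$ in
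$\bar D$, is a \emph{generalized solution} if (\ref{young}) and the following hold.
\begin{enumerate}
\item[(1)] $\Phi$ is a reflection term for $y$ on each closed interval on which
$y$ avoids $\cS$.
\item[(2)] There are $c,C>0$ such that, whenever $\omega(s,t)\le c$, $w\in\bar D$
and $\rho=\max_{s\le u\le t}|w-y_u|<r_0$,
\begin{equation}\label{VI}
\int_s^t(y_u-w,d\Phi_u)\le
C\left(\omega(s,t)^{1/p}\rho^2+\omega(s,t)^{3/(2p)}\rho\right).
\end{equation}
\end{enumerate}
\end{defin}

\begin{thm}\label{thmY}
Assume only {\rm (A)}. Let $1\le p\le3/2$, $\gamma>p$ and
$\sigma\in\Lip^{\gamma-1}$. Then $(\ref{young})$ has a generalized solution with
\[
|y_{s,t}|+|\Phi_{s,t}|\le C\left(\omega(s,t)^{1/p}+\omega(s,t)\right).
\]
It is a uniform limit of classical solutions driven by piecewise linear
interpolations of $x$. The constants here and in $(\ref{VI})$ depend only on
$d,n,p,\gamma,r_0$ and the norm of $\sigma$.
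\end{thm}

\begin{rem}
If $\cS=\emptyset$, this is a solution in the sense of \cite{aida1}.
For $p<3/2$, (\ref{VI}) also identifies the direction of reflection on $\cS$:
on any interval where $\Phi$ has bounded variation, it is a reflection term.

To see this, let $\mu$ be the Stieltjes measure of
$\omega(0,u)+\|y\|^p_{p,[0,u]}$ plus $d\|\Phi\|$.
For $d\|\Phi\|$-almost every $u$, as $I=[u-h,u+h]$ shrinks, the increment of
$\Phi$ over $I$ divided by $\|\Phi\|_I$ tends to a unit vector $\nu$, and
$\mu(I)/\|\Phi\|_I$ stays bounded.
Fix $w\in\bar D$ near $y_u$ and put $\lambda=\mu(I)^{1/(2p)}$.
Apply (\ref{VI}) on $I$ to the point of $\bar D$ nearest to $y_u+\lambda(w-y_u)$,
and divide by $\lambda\|\Phi\|_I$. The right side is $O(\mu(I)^{3/(2p)-1})$.
By Lemma \ref{segment}, the limit gives $(w-y_u,\nu)\ge-|w-y_u|^2/r_0$.

For $p=3/2$, (\ref{VI}) determines the direction on $\cS$ only up to an error
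of order $\omega$. We claim no more than this at the endpoint.
\end{rem}

After a dilation we may assume $r_0=1$. The theorem rests on the following
estimate, in which the total variation of $\Phi$ does not appear.

\begin{pro}\label{key}
There are $\tau_0,C>0$, depending only on $d$, with the following property.
Let $y$ and $\Phi$ be Lipschitz on $[s,t]$, let $\Phi$ be a reflection term for
$y$, and suppose
$\tau=\|y\|_{3/2,[s,t]}^{3/2}+\|\Phi\|_{3/2,[s,t]}^{3/2}<\tau_0$.
If $w\in\bar D$ and $\rho=\max_u|w-y_u|\le1$, then
\[
\int_s^t(y_u-w,d\Phi_u)\le 2\tau^{2/3}\rho^2+C\tau\rho.
\]
\end{pro}

To prepare the proof, use
$\|y\|_{3/2,[s,u]}^{3/2}+\|\Phi\|_{3/2,[s,u]}^{3/2}+\eta(u-s)$ as a new time,
and let $\eta\downarrow0$ at the end. We may thus assume that $y,\Phi$ are
Lipschitz on $[0,\tau]$, that $\tau^{2/3}\le1/2$, and that
\[
|y_{u,v}|,\ |\Phi_{u,v}|\le(v-u)^{2/3}.
\]
Divide $[0,\tau]$ repeatedly into eight equal parts. The letters $I,J,Q$ denote
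intervals of the resulting tree, $J^*$ is the parent of $J$, and $\cD_m(I)$ is
the set of descendants of $I$ lying $m$ levels below it.
Let $y_I$ be the value of $y$ at the left end of $I$, and $\Phi_I$ the increment
of $\Phi$ over $I$. Put
\begin{gather*}
\ep_I=|I|^{2/3},\qquad \rho_I(w)=\max_{u\in I}|w-y_u|,\\
G_I(w)=\int_I(y_u-w,d\Phi_u),\qquad W_I=|G_I(y_I)|.
\end{gather*}
Thus $\ep_J=4^{-m}\ep_I$ for $J\in\cD_m(I)$. The function $G_I$ is additive in
$I$ and affine in $w$, with gradient $-\Phi_I$.
Comparing successive Riemann sums gives
\begin{equation}\label{tele}
G_I(y_I)=\sum_{J\subsetneq I}(y_J-y_{J^*},\Phi_J),\qquad
W_I\le4\ep_I^2\sum_{m\ge1}2^{-m}=4\ep_I^2 .
\end{equation}

We need to improve this bound for most $I$.
Let $K_Q$ be the convex hull of $\bar D\cap\overline{B(y_Q,\ep_Q)}$.
It contains $y(Q)$ and has interior points. By John's theorem \cite{john},
\[
z_Q+E_Q\subset K_Q\subset z_Q+dE_Q
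\]
for an ellipsoid $E_Q$ centered at $0$. Denote its semiaxes by
$\alpha_1(Q)\ep_Q\ge\dots\ge\alpha_d(Q)\ep_Q$.
For an integer $k\ge0$, call $Q$ \emph{$k$-good} if $\ep_Q\le2^{-k}$ and no
$\alpha_i(Q)$ lies in $(2^{-3k},2^{-k/2})$. Every $Q$ is $0$-good.
In the next two lemmas, $C$ depends only on $d$.

\begin{lem}\label{count}
Fix $I$. For $J\subset I$, let $k(J)$ be the largest $k$ such that the $k$-th
ancestor of $J$ is contained in $I$ and is $k$-good. Then
\[
\sum_{J\subset I,\ k(J)=k}|J|\le C(k+1)|I|.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{mono}
\alpha_i(Q)\le4d\,\alpha_i(Q')+4\ep_Q\qquad(Q'\subset Q).
\end{equation}
Shrink $\bar D\cap\overline{B(y_Q,\ep_Q)}$ toward $y_{Q'}$ by the factor
$\theta=\ep_{Q'}/(4\ep_Q)$. By Lemma \ref{segment}, each image point is within
$\ep_Q\ep_{Q'}$ of a point of $\bar D$, and that point lies in
$\overline{B(y_{Q'},\ep_{Q'})}$. So a translate of $\theta E_Q$ lies in the
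closed $\ep_Q\ep_{Q'}$-neighborhood of $dE_{Q'}$.
Choose a direction in the span of the $i$ longest axes of $E_Q$ which is
orthogonal to the $i-1$ longest axes of $E_{Q'}$.
Comparing widths in this direction gives (\ref{mono}).

Now let $I=I_0\supset I_1\supset\cdots$ be a branch of the tree.
It suffices to show that, when $2^k\ge8d$, at most $Ck$ indices $j$ satisfy
$k(I_j)<k$. Put $k_r=8^rk$ for $0\le r\le d$, and note that
$\ep_{I_j}\le2^{-4k_d}$ for $j\ge2k_d$.
Suppose $j\ge3k_d$ and $k(I_j)<k$. Then $I_{j-k_r}$ is not $k_r$-good for any $r$.
There are $d+1$ values of $r$ and only $d$ axes, so for some $i$ and $r<r'$,
\[
\alpha_i(I_{j-k_r})>2^{-3k_r},\qquad
\alpha_i(I_{j-k_{r'}})<2^{-k_{r'}/2}\le2^{-4k_r}.
\]
By (\ref{mono}), $\alpha_i(I_{j'})\le8d\,2^{-4k_r}\le2^{-3k_r}$ for
$2k_d\le j'\le j-k_{r'}$. Hence the first index $j'\ge2k_d$ with
$\alpha_i(I_{j'})>2^{-3k_r}$ lies in $(j-k_d,j]$.
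This first index depends only on $(i,r)$, for which there are $d^2$ choices.
So there are at most $(3+d^2)k_d$ possible values of $j$.
\end{proof}

\begin{lem}\label{work}
Let $Q$ be $k$-good. Suppose that numbers $U_J\ge0$, $J\subsetneq Q$, satisfy
$\sum_{J\in\cD_m(Q)}U_J\le\ep_Q$ for all $m\ge1$, and
\begin{equation}\label{hyp}
G_J(w)\le U_J\rho_J(w)+2\ep_J\rho_J(w)^2\qquad(w\in\bar D,\ \rho_J(w)\le1).
\end{equation}
Then $\sum_{J\in\cD_k(Q)}\sqrt{W_J\ep_J}\le C2^{-k/4}|Q|$.
\end{lem}

\begin{proof}
Write $R=\ep_Q$ and $\alpha_i=\alpha_i(Q)$, and use coordinates along the axes
$e_i$ of $E_Q$. By (\ref{tele}), $\sum_{J\in\cD_k(Q)}W_J\le\sum_iT_i$, where
\[
T_i=\sum_{m>k}\ \sum_{J\in\cD_m(Q)}|y^i_J-y^i_{J^*}|\,|\Phi^i_J|.
\]
If $\alpha_i\le2^{-3k}$, then
$|y^i_J-y^i_{J^*}|\le\min(2d\alpha_iR,4^{1-m}R)$ and
$\sum_{J\in\cD_m(Q)}|\Phi_J|\le2^mR$. Hence
\[
T_i\le CR^2\sum_m\min(2^{m-3k},2^{-m})\le C2^{-3k/2}R^2 .
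\]
Otherwise $\alpha_i\ge2^{-k/2}$. Since $G_J$ is affine, (\ref{hyp}) gives
$G_J\le2RU_J+8R^2\ep_J$ on $K_Q$. At the points $z_Q\pm\alpha_iRe_i$ this reads
\[
\alpha_iR\,|\Phi^i_J|\le-G_J(z_Q)+2RU_J+8R^2\ep_J.
\]
Sum over $J\in\cD_m(Q)$ and use $|G_Q(z_Q)|\le W_Q+R|\Phi_Q|\le5R^2$. We obtain
$\alpha_i\sum_J|\Phi^i_J|\le7R+8\cdot2^mR^2$. As $R\le2^{-k}$,
\[
T_i\le C\alpha_i^{-1}R^2(4^{-k}+2^{-k}R)\le C2^{-3k/2}R^2.
\]
Finally $\sum_{J\in\cD_k(Q)}\ep_J=2^kR$ and $|Q|=R^{3/2}$, so the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}$]
Since $\Phi$ is Lipschitz, there is $N$ such that $\|\Phi\|_J\le\ep_J$ for all
$J$ of level at least $N$. Define
\[
\lambda_J=\sqrt{W_J/\ep_J}+\ep_J^{5/8},\qquad
U_I=40\sum_{J\subset I,\ {\rm level}(J)<N}\lambda_J\ep_J .
\]
We prove, from the small intervals upward, that every $I$ satisfies (\ref{hyp})
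and $U_I\le M|I|$. The constant $M=M(d)$ is determined below, and $\tau_0$ is
chosen so that $\tau_0^{2/3}\le1/2$ and $M\tau_0^{1/6}\le1$. Thus
$M|I|\le\ep_I^{5/4}$.
At levels at least $N$, the claim follows from (\ref{A}).
Let $I$ have level less than $N$, and assume the claim for all $J\subsetneq I$.

By the induction hypothesis, Lemma \ref{work} applies to every $k$-good
$Q\subset I$. Whether $k(J)=k$ depends only on the $k$-th ancestor of $J$.
So $\{J\mid k(J)=k\}$ is a disjoint union of families $\cD_k(Q)$ with $Q$
$k$-good. Lemmas \ref{count} and \ref{work} give
\[
\sum_{J\subset I}\lambda_J\ep_J\le
C\sum_{k\ge0}2^{-k/4}(k+1)|I|+\sum_{J\subset I}\ep_J^{1/8}|J|\le C|I|.
\]
This constant does not involve $M$. We take $M$ to be $40$ times this constant.

It remains to prove (\ref{hyp}) for $I$. Write $\ep=\ep_I$, $\lambda=\lambda_I$,
$\rho=\rho_I(w)$ and $U'=U_I-40\lambda\ep\le\ep^{5/4}$.
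Summing (\ref{hyp}) over the eight children gives
\begin{equation}\label{children}
G_I(w)\le U'\rho+4\ep\rho^2\qquad(\rho\le1).
\end{equation}
This suffices if $\rho\le3\lambda$.
If $3\lambda<\rho\le1$, put $\theta=\lambda/\rho$ and let $w'\in\bar D$ be
nearest to $y_I+\theta(w-y_I)$. By Lemma \ref{segment}, these two points are at
distance at most $\lambda\rho$. Hence
$\rho_I(w')\le\lambda+\ep+\lambda\rho\le3\lambda$.
Using that $G_I$ is affine, and then (\ref{children}) at $w'$, we get
\begin{align*}
\theta G_I(w)&\le G_I(w')+\ep\lambda\rho+W_I\\
&\le U'(\lambda+\ep+\lambda\rho)+36\ep\lambda^2+\ep\lambda\rho+\ep\lambda^2 .
\end{align*}
Since $U'\le\lambda^2$ and $U'\le\ep$, division by $\theta$ yields
$G_I(w)\le(U'+38\lambda\ep)\rho+2\ep\rho^2$.
This completes the induction. The case $I=[0,\tau]$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmY}$]
We may assume $\gamma\le2$. First let $x$ be Lipschitz and let $(y,\Phi)$ be a
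classical solution. Put $Z=y-\Phi$, $A=\|y\|_{p,[s,t]}$ and $B=\|Z\|_{p,[s,t]}$.
Suppose that $A+B\le c_0$, where $c_0$ is small.
Young's inequality and Proposition \ref{key} with $w=y_s$ give
\[
\tfrac12|y_{s,t}|^2=\int_s^t(y_{s,u},dZ_u)+\int_s^t(y_{s,u},d\Phi_u)
\le CAB+C(A+B)^{5/2}.
\]
Apply this on each interval of a partition of $[s,t]$, raise it to the power
$p/2$, and sum. Since $A^p$ and $B^p$ are superadditive, we obtain
$A^2\le CAB+C(A+B)^{5/2}$. For small $c_0$ this implies $A\le CB$.
Young's inequality also gives $B\le C(1+A^{\gamma-1})\|x\|_{p,[s,t]}$.
As $A+B$ is continuous in $t$ and vanishes at $t=s$, there is $c>0$ such that
\begin{equation}\label{apriori}
\|y\|_{p,[s,t]}+\|\Phi\|_{p,[s,t]}\le C\|x\|_{p,[s,t]}
\qquad\text{if }\|x\|_{p,[s,t]}\le c.
\end{equation}

For general $x$, let $x^k$ be its linear interpolation with mesh $T/k$.
Then $\|x^k\|_{p,[s,t]}\le3\omega(s_k,t_k)^{1/p}$, where $[s_k,t_k]$ is the
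smallest interval with grid endpoints containing $[s,t]$ \cite[Chapter 5]{fv}.
By (\ref{apriori}), classical solutions $(y^k,\Phi^k)$ are equicontinuous and
bounded in $p$-variation. A subsequence converges uniformly, and hence in
$p'$-variation for all $p'>p$, to a pair $(y,\Phi)$.
Young integrals pass to the limit. This gives (\ref{young}) and, by
Proposition \ref{key} and (\ref{apriori}), also (\ref{VI}).
The asserted bound follows from (\ref{apriori}) by dividing $[s,t]$ into at most
$1+C\omega(s,t)$ intervals.

Finally suppose $y_u\notin\cS$. On a small interval $[s,t]$ around $u$, and for
large $k$, all normals met by $y^k$ satisfy $(l,\nn)\ge1/\beta$ with fixed
$l,\beta$. Then $\|\Phi^k\|_{[s,t]}\le\beta(l,\Phi^k_{s,t})$ is bounded, and
Lemma \ref{classical}\,(1) gives Definition \ref{gen}\,(1).
\end{proof}

\section{Reflected differential equations driven by $p$-rough paths with $p\ge2$}

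A $p$-rough path $X$ in $\RR^n$ is assumed to be weakly geometric if $p\ge3$.
For $p<3$ we require only Chen's identity, as in \cite{aida1}.
Let $\omega$ be a control function with $|X^i_{s,t}|\le\omega(s,t)^{i/p}$ for
$i\le[p]$. Let $\sigma\in\Lip^{\gamma-1}$, where we may assume
$p<\gamma<[p]+1$.

For a continuous path $\Phi$ of bounded variation, let $\hat X$ be the joint lift
of $X$ and $\Phi$ defined by Young integration.
Let $V_i$ be the columns of $\hat\sigma(y)(\xi,\eta)=\sigma(y)\xi+\eta$, viewed
as vector fields, and put
\[
{\mathcal E}(y,\hat X_{s,t})=\sum_{k=1}^{[p]}\sum_{i_1,\dots,i_k}
(V_{i_1}\cdots V_{i_k}{\rm id})(y)\,\hat X^{i_1\cdots i_k}_{s,t}.
\]

\begin{defin}
A continuous pair $(y,\Phi)$ starting from $(y_0,0)$ is a solution of
\begin{equation}\label{rrde}
dy_t=\sigma(y_t)dX_t+d\Phi_t
\end{equation}
if $\Phi$ is a reflection term for $y$, and $dy=\hat\sigma(y)d\hat X$ holds in
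Davie's sense. The latter means that
$|y_{s,t}-{\mathcal E}(y_s,\hat X_{s,t})|\le\tilde\omega(s,t)^\theta$ for small
$t-s$, with some control function $\tilde\omega$ and some $\theta>1$.
\end{defin}

For $p<3$ such a path $y$ has a canonical rough path lift \cite{davie}, and one
recovers the solutions of \cite{aida1}.
We replace (B) by a local condition, whose second inequality is a local form of
condition (C) in \cite{aida1}.

\begin{assumption}
(B$'$) There are a nondecreasing function $\beta(R)\ge1$ and a nonincreasing
function $0<\delta(R)\le1$ with the following property.
Each $a\in\bar D$ with $|a|\le R$ admits a unit vector $l$ such that
\begin{equation}\label{Bprime}
(l,\nn)\ge\frac1{\beta(R)},\qquad
(w-x,\nn)+\frac{(l,\nn)}{\delta(R)}|w-x|^2\ge0
\end{equation}
for all $x\in\partial D\cap B(a,\delta(R))$, $\nn\in\cN_x$ and
$w\in\bar D\cap B(a,\delta(R))$.
\end{assumption}

By (\ref{A}), the second inequality follows from the first when
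$\delta\le2r_0/\beta$. So (B$'$) holds for some pair of functions exactly when
$\cS=\emptyset$, and (B) gives constant functions.

\begin{thm}\label{thmR}
Let $\gamma>p>2$ and $\sigma\in\Lip^{\gamma-1}$. Assume {\rm (A)}, {\rm (B$'$)} and
\begin{equation}\label{osgood}
\int^\infty\delta(R)^{p-1}\beta(R)^{2-p}dR=\infty.
\end{equation}
Then $(\ref{rrde})$ has a solution on $[0,T]$ for every $X$ and $y_0\in\bar D$.
It satisfies $\max_t|y_t|\le R_*$, where
$\int_{|y_0|+1}^{R_*}\delta^{p-1}\beta^{2-p}dR=C\omega(0,T)$.
With $\beta=\beta(R_*)$ and $\delta=\delta(R_*)$,
\begin{equation}\label{est}
|y_{s,t}|+\beta^{-1}\|\Phi\|_{[s,t]}\le
C\left(\beta^{1-2/p}\omega(s,t)^{1/p}+\delta^{1-p}\beta^{p-2}\omega(s,t)\right).
\end{equation}
The constant $C$ depends only on $d,n,p,\gamma$ and the norm of $\sigma$.
\end{thm}

\begin{cor}\label{convex}
Let $D$ be any convex domain, $2\le p\le3$, $\gamma>p$ and
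$\sigma\in\Lip^{\gamma-1}$. Then $(\ref{rrde})$ has a solution on $[0,T]$ for
every $X$ and $y_0\in\bar D$.
\end{cor}

\begin{proof}
Take $B(z,r)\subset D$ with $r\le1$. Convexity gives $(w-x,\nn)\ge0$ for
$w\in\bar D$ and $\nn\in\cN_x$, and hence $(z-x,\nn)\ge r$.
So (B$'$) holds with $l$ in the direction of $z-a$, $\delta=r/2$ and
$\beta(R)=1+2(|z|+R)/r$. Then (\ref{osgood}) holds for $p\le3$.
A $2$-rough path is also a $p'$-rough path for $p'$ slightly larger than $2$.
\end{proof}

\begin{rem}
Condition (H1) of \cite{aida1} includes (A) and the bound
$\|\Phi\|_{[s,t]}\le C_D\,{\rm osc}_{[s,t]}(y-\Phi)$ for the Skorohod problem.
It implies (B). Indeed, let $v=\sum c_i\nn_i$ be a convex combination of normals
at points $x_i$ in a ball of radius $r_0/4$. Let $y$ visit these points $m$ times
in turn, along projections of segments, and let $\Phi$ grow by $c_i\nn_i$ during
each stay at $x_i$. Then $m\le C_D(m|v|+O(1))$. So $|v|\ge1/C_D$, and separation
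gives (B).

Under (B), (\ref{est}) bounds $\|\Phi\|_{[s,t]}$ by
$C(\omega(s,t)^{1/p}+\omega(s,t))$. The bound in \cite{aida1} is
$C(1+\omega(0,T))^3\omega(s,t)^{1/p}$.
\end{rem}

Call $X$ \emph{smooth} if it is the canonical lift of a Lipschitz path $x$.
For $p<3$ we also allow the increments of a Lipschitz matrix valued path $H$ to
be added to the second level. For smooth $X$, (\ref{rrde}) is
\[
\dot y=\sigma(y)\dot x+(D\sigma\,\sigma)(y)\dot H+\dot\Phi,
\]
which has a classical solution by Lemma \ref{classical}.
We use three known facts. Put $\hat\omega(s,t)=\omega(s,t)+\|\Phi\|^p_{[s,t]}$.
\begin{enumerate}
\item[(R1)] $\hat X$ is controlled by $C\hat\omega$. If $X^k\to X$ and
$\Phi^k\to\Phi$ uniformly, with bounded $p$-variations and total variations
respectively, then $\hat X^k\to\hat X$ uniformly \cite[Section 9.4]{fv}.
\item[(R2)] There are smooth $X^k$ converging uniformly to $X$, with control
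functions $\omega_k(s,t)\le C\omega(s_k,t_k)$. Here $s_k,t_k$ are as in Section 3.
One uses geodesic interpolation \cite[Chapters 5 and 8]{fv}. For $p<3$ one
interpolates $H_t={\rm Sym}\,X^2_{0,t}-\frac12X^1_{0,t}\otimes X^1_{0,t}$ linearly,
and the weakly geometric part by geodesics.
\item[(R3)] For smooth $X$, a classical solution satisfies
$|y_{s,t}-{\mathcal E}(y_s,\hat X_{s,t})|\le C\hat\omega(s,t)^{\gamma/p}$ whenever
$\hat\omega(s,t)\le2$. Here $C$ depends only on $d,n,p,\gamma$ and a bound for the
norm of $\sigma$. See \cite[Section 3]{davie} and \cite[Chapter 10]{fv}.
\end{enumerate}

\begin{lem}\label{local}
Let $X$ be smooth and let $(y,\Phi)$ be a classical solution.
Let $|y_s|\le R$, $\beta=\beta(R)$ and $\delta=\delta(R)$.
There are $c,C>0$, depending only on $d,n,p,\gamma$ and the norm of $\sigma$,
such that $\omega(s,t)\le c\,\delta^p\beta^{2-p}$ implies
\[
|y_{s,t}|+\beta^{-1}\|\Phi\|_{[s,t]}\le C\beta^{1-2/p}\omega(s,t)^{1/p}\le\delta/4.
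\]
\end{lem}

\begin{proof}
Translate $y_s$ to the origin and dilate $D,y,\Phi,X$ by $1/\delta$.
The new coefficient has no larger norm. So we may assume that $y_s=0$,
$\delta=1$, and (\ref{Bprime}) holds in $B(0,1)$.
Suppose $\omega(s,t)\le\ep^p\beta^{2-p}$ with $\ep>0$ small. We show that
\begin{equation}\label{goal}
|y_{s,t}|\le C\ep,\qquad L:=\|\Phi\|_{[s,t]}\le C\beta\ep .
\end{equation}
It suffices to do so assuming $|y|\le1/2$ on $[s,t]$, since for small $\ep$ the
first bound then shows that $|y|$ cannot reach $1/2$.

Put $h=\ep/\beta$. Choose $s=t_0<\dots<t_N=t$ so that the function
$h^{-p}\omega(s,u)+h^{-1}\|\Phi\|_{[s,u]}$ increases by at most $1$ on each cell
$[t_k,t_{k+1}]$, with $N\le1+\beta^2+L/h$. Thus
\begin{equation}\label{E}
E:=h^2N\le2\ep^2+\ep L/\beta .
\end{equation}
Write $y_i=y_{t_i}$, $X_{i,j}=X^1_{t_i,t_j}$ and $\Phi_{i,j}=\Phi_{t_i,t_j}$.
Superadditivity gives $|X_{i,j}|\le h(j-i)^{1/p}$.
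By (R1) and (R3), $y$ oscillates by $O(h)$ on each cell, and
\begin{equation}\label{step}
y_{k+1}-y_k=\sigma(y_k)X_{k,k+1}+\Phi_{k,k+1}+O(h^2).
\end{equation}

Let $M=\max_{i<j}|y_j-y_i|/(h\sqrt{j-i})$. For a function $g$ that is Lipschitz on
$B(0,1)$, put $T_{i,j}=\sum_{k=i}^{j-1}(g(y_k)-g(y_i))X_{k,k+1}$.
Then $T_{i,i+1}=0$, and for $i<m<j$,
\[
|T_{i,j}-T_{i,m}-T_{m,j}|=|(g(y_m)-g(y_i))X_{m,j}|
\le\Lip(g)Mh^2(j-i)^{1/2+1/p}.
\]
Because $1/2+1/p<1$, repeated bisection gives
\begin{equation}\label{sum}
|T_{i,j}|\le C\,\Lip(g)Mh^2(j-i).
\end{equation}

Fix $i$ and let $F(y)=e^{-2(l,y)}|y-y_i|^2$. By (\ref{Bprime}),
$(\nabla F(y_u),d\Phi_u)\le0$. Since $\Phi$ has variation at most $h$ on a cell,
it follows that $(\nabla F(y_k),\Phi_{k,k+1})\le Ch^2$.
Taylor's formula and (\ref{step}) now give
\[
F(y_{k+1})-F(y_k)\le g(y_k)X_{k,k+1}+Ch^2,\qquad g=(\nabla F)^{\top}\sigma .
\]
Here $g(y_i)=0$ and $\Lip(g)\le C$. Summing and using (\ref{sum}), we find
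$|y_j-y_i|^2\le C(M+1)h^2(j-i)$. Thus $M^2\le C(M+1)$, and $M\le C$.

In particular $|y_{s,t}|\le C\sqrt E$. Also $|X_{0,N}|\le hN^{1/p}\le\sqrt E$.
Sum (\ref{step}) and apply (\ref{sum}) to $g=\sigma$. With the first inequality
in (\ref{Bprime}), this gives
\[
L/\beta\le(l,\Phi_{s,t})\le C(\sqrt E+E).
\]
By (\ref{E}), $E\le2\ep^2+C\ep(\sqrt E+E)$. For small $\ep$ we conclude that
$E\le C\ep^2$, and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmR}$]
First let $X$ be smooth. Suppose that $|y|$ reaches a level $R\ge|y_0|+1$.
Between the first hitting times of $R-1$ and $R$ it crosses at least
$1/(2\delta(R))$ consecutive layers of thickness $\delta(R)$.
By Lemma \ref{local}, each crossing takes an interval on which
$\omega>c\,\delta(R)^p\beta(R)^{2-p}$.
Sum over $R=|y_0|+1,|y_0|+2,\dots$. Since $\delta^{p-1}\beta^{2-p}$ is
nonincreasing, we get $\max_t|y_t|\le R_*$, and $R_*$ is finite by (\ref{osgood}).
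To obtain (\ref{est}), divide $[s,t]$ into at most
$1+C\delta^{-p}\beta^{p-2}\omega(s,t)$ intervals to which Lemma \ref{local}
applies with $R=R_*$.

For general $X$, take $X^k$ from (R2) and classical solutions $(y^k,\Phi^k)$.
The bounds just proved make them equicontinuous, with $\|\Phi^k\|_{[0,T]}$ bounded.
Let $(y,\Phi)$ be a uniform limit point. It satisfies the same bounds, with a
larger $C$, and $\Phi$ is a reflection term for $y$ by Lemma \ref{classical}\,(1).
By (R1), (R3) and (\ref{est}), passing to the limit gives
$|y_{s,t}-{\mathcal E}(y_s,\hat X_{s,t})|\le C'\omega(s,t)^{\gamma/p}$ for small
$t-s$. So $(y,\Phi)$ is a solution.
\end{proof}

\section{Reflected equations without solutions}

In each example below, $\sigma\in C_b^\infty$ and the driving path $x$ is locally
Lipschitz on $[0,T)$. By Lemma \ref{classical} there is exactly one solution on
$[0,T)$, and we show that it has no continuous extension to $T$.
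The examples therefore apply to any notion of solution which requires $y$ and
$\Phi$ to be continuous and agrees with the classical one for Lipschitz paths.
As in Gassiat's example \cite{gassiat}, the boundary absorbs part of each
oscillation of the driving path.

\begin{thm}
\begin{enumerate}
\item[$(1)$] For every $p>3$ there are a convex domain in $\RR^3$, $\sigma$ and
$x$ such that the lift of $x$ extends to a $p$-rough path on $[0,T]$, but
$|y_t|\to\infty$ as $t\uparrow T$.
\item[$(2)$] There are a domain in $\RR^3$ satisfying {\rm (A)} and a continuous
path $x$ on $[0,T]$, of finite $p$-variation for every $p>3/2$, with the following
property. For $\sigma=I$, the solution is bounded, avoids $\cS$ on $[0,T)$, and
has no limit at $T$.
\item[$(3)$] For every domain with {\rm (A)} and $\cS\neq\emptyset$ there are
$\sigma$, $y_0$ and $x$ such that the lift of $x$ extends to a $p$-rough path on
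$[0,T]$ for every $p>2$, but $|\Phi_t|\to\infty$ as $t\uparrow T$.
\end{enumerate}
\end{thm}

We build $x$ from pieces run on intervals $[t_k,t_{k+1}]$, $t_k\uparrow T$, and use
the following observation. Suppose that a path in a complete metric space has
$p$-variation $v_k$ on the $k$-th piece, and that the ends of this piece are at
distance $d_k$. If $\sum v_k^p<\infty$ and $\sum d_k<\infty$, then the path extends
continuously to $T$ and has finite $p$-variation. Indeed, each increment splits
into at most two increments within pieces and a run of whole pieces.
For rough paths we use the Carnot--Carath\'eodory distance.

\begin{proof}[Proof of $(1)$]
Choose an even integer $q$ so that $\theta=1-1/q$ satisfies $\theta(p-2)>1$.
The function $f(u,v)=1-u^qv^{1-q}=1-(u/v^\theta)^q$ is concave for $v>0$. Let
\[
D=\{(u,v,z)\mid v>0,\ |z|<f(u,v)\},\qquad
\sigma={\rm diag}(z,z,1)\quad\text{for }|z|\le1 .
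\]
The normals on the lower and upper faces are positive multiples of
$(\nabla f,1)$ and $(\nabla f,-1)$.
Put $m_j=((j/16)^\theta-1,\,j/16)$ and $\alpha_j=j^{-\theta}$.
For large $j$ we have $|m_{j+1}-m_j|\le1/8$, and $1/4\le v^\theta-u\le2$ on
$B(m_j,1/2)$. So there is $K$ such that, on this disc,
\[
2\alpha_j/K\le f\le K\alpha_j,\qquad|\nabla f|\le K\alpha_j .
\]
Suppose $y=(m,0)$ with $1/8\le|m-m_j|\le1/4$. Put $\eta=\alpha_j/K$, and let
$\zeta\in\RR^2$ have length $4K\alpha_j$ and the direction of $m_j-m$.
A cycle consists of six straight or back-and-forth moves of $x$.
\begin{enumerate}
\item[(i)] Lower $x^3$ by $\eta$. Now $z=-\eta$.
\item[(ii)] Change $(x^1,x^2)$ by $-\zeta$. This moves $(u,v)$ by $\eta\zeta$.
\item[(iii)] Lower $x^3$ until $\Phi^3$ has increased by $2\eta$, then restore
$x^3$. Now $z=\eta$.
\item[(iv)] Change $(x^1,x^2)$ by $\zeta$. This moves $(u,v)$ by $\eta\zeta$ again.
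\item[(v)] Raise $x^3$ until $\Phi^3$ has decreased by $2\eta$, then restore
$x^3$. Now $z=-\eta$.
\item[(vi)] Raise $x^3$ by $\eta$. Now $z=0$.
\end{enumerate}
Reflection occurs only in (iii), on the lower face, and in (v), on the upper face.
It moves $(u,v)$ by at most $4\eta K\alpha_j=4\alpha_j^2$ in total, whereas
$|2\eta\zeta|=8\alpha_j^2$. So, for large $j$, $(u,v)$ stays in $B(m_j,1/2)$ and its
distance to $m_j$ decreases by at least $4\alpha_j^2$.
Since $|z|\le K\alpha_j$, the cycle has length $O(\alpha_j)$.
Every segment of the cycle is retraced, in nested order, so its signature is trivial.

Start at $(m_{j_0},0)$ with $j_0$ large. For $j=j_0+1,j_0+2,\dots$, repeat cycles
until $|m-m_j|<1/8$. This takes at most $\alpha_j^{-2}$ cycles for each $j$.
With the cycles as pieces, $d_k=0$ and
$\sum v_k^p\le C\sum_j\alpha_j^{p-2}<\infty$, while $v\to\infty$.
\end{proof}

\begin{proof}[Proof of $(2)$]
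Let $\psi(u)=\sin(2\pi u)/(4\pi)$. Let $\chi\ge0$ be smooth, with compact support in
$(1/2,2)$ and equal to $1$ on $[2/3,4/3]$. Put
\[
f(u,r)=\sum_{k\in{\mathbb Z}}4^{-k}\chi(2^kr)\left(2+(-1)^k\psi(2^ku)\right),
\qquad D=\{(u,r,z)\mid|z|<f(u,r)\}.
\]
Then $f>0$ exactly when $r>0$, $f\le Cr^2$, and $\nabla f$ is globally Lipschitz.
On the two faces, Taylor's formula gives $(w-x,\nn)\ge-C|w-x|^2$.
At the edge $\{r=z=0\}$, every normal has $\nn^1=0$ and $\nn^2\ge0$, because
$\bar D$ contains the half-plane $\{z=0,r\ge0\}$. Such vectors satisfy the same
inequality, because $r\ge0$ and $|z|\le Cr^2$ on $\bar D$.
So (A) holds and $\cS$ is the edge.

We prescribe $y$ and $\Phi$, and set $x=y-\Phi$.
In piece $k\ge0$, let $\lambda=2^{-k}$ and $e=(-1)^ke_1$.
The path $y$ starts at $(0,\lambda,0)$ if $k$ is even, and at $(1,\lambda,0)$ if
$k$ is odd. At $u\in\lambda{\mathbb Z}$ and $r=\lambda$, the faces are at
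$z=\pm2\lambda^2$, with normal directions $\lambda e/2\mp e_3$.

In one cycle, $y$ moves vertically to the upper face and rests while $\Phi$ grows
by $\lambda^2(\lambda e/2-e_3)$. It then moves to the lower face, rests while $\Phi$
grows by $\lambda^2(\lambda e/2+e_3)$, and returns to $z=0$.
After $\lambda^{-2}$ cycles, $\Phi$ has grown by $\lambda e$. Now move $y$ by
$\lambda e$, which restores the value of $x$.
Repeat this procedure $\lambda^{-1}$ times, and end the piece by lowering $r$ to
$\lambda/2$.

In this piece, $x^1$ has oscillation $\lambda$ and variation $2$.
The coordinate $x^3$ has oscillation $O(\lambda^2)$ and variation
$O(\lambda^{-1})$, and $x^2$ decreases by $\lambda/2$. Hence
\[
v_k^p\le C(\lambda^{p-1}+\lambda^{2p-3}),\qquad d_k=\lambda/2 .
\]
Both are summable when $p>3/2$. But $y^1$ runs from $0$ to $1$ and back infinitely
often.
\end{proof}

\begin{proof}[Proof of $(3)$]
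Let $\pm\nn\in\cN_a$ and $y_0=a$. Take $g\in C_b^\infty$ with $g(y)=(\nn,y-a)$ on
$B(a,1)$. For $x=(w,\xi)\in\RR^d\times\RR$ consider
\[
dy=dw+g(y)\,\nn\,d\xi+d\Phi .
\]
For $k\ge1$, choose $b\in D$ joined to $a$ in $\bar D$ by a Lipschitz path of length
at most $2^{-k}$. The projection of a short segment will do.
Let $P$ be the driving path in which $w$ follows it and $\xi$ is constant.
Choose $\ep$ so small that $B(b,2\ep)\subset D\cap B(a,1)$, with
$1/(\pi k\ep^2)$ an integer. For $0\le\tau\le2/k$, put
$(c^1,c^2)=\ep\,(\sin(\tau/\ep^2),\,1-\cos(\tau/\ep^2))$.
Let $Q$ be the driving path
\[
\xi=c^2,\qquad w=\Big(c^1-g(b)c^2-\int_0^\tau c^1dc^2\Big)\nn .
\]
Piece $k$ consists of $P$, $Q$, the reversal of $P$, and the reversal of $Q$.

During $Q$ the solution is $y=b+c^1\nn$, with no reflection, and $w$ changes by
$-\nn/k$. During the reversal of $Q$ the solution is $y\equiv a$, $d\Phi=-dw$,
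because $g(a)=0$ and $\pm\nn\in\cN_a$.
So piece $k$ returns $y$ to $a$ and changes $\Phi$ by $-\nn/k$. Hence
$|\Phi_t|\to\infty$.

The path $Q$ is the sum of $(-\tau\nn/2,0)$ and a path of size $O(\ep)$ and speed
$O(1/\ep)$. On an interval of length $h$, its first two iterated integrals are
therefore $O(h^{1/2})$ and $O(h)$. So the level two lift of the piece has
$v_k\le Ck^{-1/2}$. The piece is a commutator, so its increment vanishes and its
second level is $O(2^{-k})$. Thus $d_k\le C2^{-k/2}$.
This proves the claim for $2<p<3$, and Lyons' extension theorem
\cite[Section 9.1]{fv} gives it for $p\ge3$.
\end{proof}

\end{document}
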